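\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dn}{\partial_\nu}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{\bf A SHORT PROOF OF LOGARITHMIC STABILITY\\ IN CORROSION DETECTION\\ ON LIPSCHITZ DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Sincich proved that one electrostatic measurement determines a corrosion
coefficient with \emph{log-log} stability if the boundary is Lipschitz, and with
\emph{log} stability if the corroded part is $C^{1,1}$. We obtain both theorems
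from one short and elementary argument, which gives the single \emph{log} already
in the Lipschitz case.

\section{Introduction}

We are concerned with recovering the coefficient $\gamma\ge0$ in the problem
\begin{equation}\label{P}
\begin{cases}
\Delta u=0 & \text{in }\Omega,\\
\dn u=g & \text{on }\Gamma_A,\\
\dn u+\gamma u=0 & \text{on }\Gamma_I .
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a conductor whose boundary is split into an
accessible part $\Gamma_A$ and an inaccessible, corroded part $\Gamma_I$. One
current $g$ is applied and $u|_{\Gamma_A}$ is measured. If two coefficients
$\gamma_1,\gamma_2$ produce potentials $u_1,u_2$ which differ by at most $\eps$ on
$\Gamma_A$, how large can $\gamma_1-\gamma_2$ be?

Sincich \cite{S} gave a bound of \emph{log-log} type for Lipschitz domains and a
bound of \emph{log} type when $\Omega$ is $C^{1,\alpha}$ and $\Gamma_I$ is
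$C^{1,1}$. The starting point is that $w=u_2-u_1$ satisfies
\begin{equation}\label{w}
\dn w=0\quad\text{on }\Gamma_A,\qquad
\dn w+\gamma_2w=(\gamma_1-\gamma_2)u_1\quad\text{on }\Gamma_I .
\end{equation}
In \cite{S} the Cauchy data of $w$ on $\Gamma_I$ are estimated first, which costs
one logarithm. Then one divides by $u_1$. On a Lipschitz boundary the available
lower bound for $u_1$ on a surface ball of radius $r$ is $\exp(-r^{-K})$, and the
division costs a second logarithm. On a $C^{1,1}$ boundary this loss is avoided by
means of the doubling inequality of Adolfsson and Escauriaza \cite{AE}.

We shall compare $u_1$ and $w$ in the same weighted norm instead of estimating
them separately. Suppose that $\gamma_1-\gamma_2\ge t$ on a surface ball of radius
$2t$. A Carleman inequality provides a weight $\omega\le1$ for which the $H^1$ norm
of $\omega u_1$ is at least $\exp(-t^{-K})$ and is controlled, up to a power of $t$,
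by the trace of $\omega u_1$ on that ball. Using two test functions in \eqref{w} we
find
\[
\exp(-t^{-K})\le\|\omega u_1\|_{H^1(\Omega)}
\lesssim\|\omega w\|_{H^1(\Omega)}
\lesssim\|w\|_{L^2(\{\dist(\cdot,\dO)>t^K\})},
\]
where $\lesssim$ hides powers of $t$. So the Cauchy problem for $w$ has to be solved
only up to distance $t^K$ from the boundary. There it is H\"older stable, with a
power of $t$ as exponent. The outcome is $\eps\ge\exp(-t^{-K})$, with a new $K$,
which is a single logarithm.

This proves both theorems of \cite{S} at once and improves the first. To our
knowledge the \emph{log} estimate for Lipschitz boundaries is new. We need no
boundary regularity theory, fractional Sobolev spaces, doubling inequalities or
Muckenhoupt weights, and we quote no result on unique continuation or on the Cauchy
problem. Besides basic facts on harmonic functions, we take for granted only the
four standard properties of Lipschitz domains listed in Subsection~\ref{notation}.

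Let us recall the related literature. Global \emph{log} estimates in the plane, for
smoother boundaries, go back to \cite{ADR,CFJL}, while \cite{BCC} gives a
\emph{log} estimate away from the zeros of the solution. The scheme of \cite{S} was
developed for inverse scattering in \cite{S06,ASV}. From \cite{ASV} we keep the idea
of working on a small ball where $\gamma_1-\gamma_2$ is nearly constant. Choulli and
Jbalia \cite{CJ} gave a direct proof, based on a Carleman inequality and exterior
balls, of a triple logarithmic estimate in $C^3$ domains. Our tools are classical.
Lemma~\ref{chain} is the usual propagation of smallness along a chain of balls
\cite{ABRV,MR,ARRV}. Carleman inequalities with power weights are standard, see
\cite{Ar}. The reduction of a Cauchy problem to an interior one by extension across
the boundary is used, in another form, in \cite[Section~6]{ARRV}. Keeping a Carleman
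weight on both sides of an estimate for an unknown coefficient is in the spirit of
Bukhgeim and Klibanov \cite{BK}.

Section~\ref{main} contains the notation, the hypotheses and Theorem~\ref{thm}.
Section~\ref{direct} contains two energy estimates. In Section~\ref{inverse} we
construct the weight (Proposition~\ref{weight}) and prove the theorem.

\section{Main result}\label{main}

\subsection{Notation and definitions}\label{notation}

For $x_0\in\dO$ and $\rho>0$ we put $\delta(x)=\dist(x,\dO)$ and
\begin{gather*}
\Omega_\rho=\{x\in\Omega:\delta(x)>\rho\},\qquad
\Delta_\rho(x_0)=B_\rho(x_0)\cap\dO,\\
\Gamma_A^\rho=\{x\in\Gamma_A:\dist(x,\Gamma_I)>\rho\},\qquad
\Gamma_I^\rho=\{x\in\Gamma_I:\dist(x,\Gamma_A)>\rho\}.
\end{gather*}
We write $\|f\|_S$ for the $L^2$ norm on $S$, taken with respect to surface measure
if $S\subset\dO$, and $\|f\|_{H^1}^2=\|f\|_\Omega^2+\|\nabla f\|_\Omega^2$.

\begin{definition}
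A connected open set $\Omega$ is a \emph{Lipschitz domain with constants $r_0,M$}
if in each ball $B_{r_0}(x_0)$, $x_0\in\dO$, it coincides, after a rigid motion,
with the region above the graph of a function with Lipschitz constant at most $M$.
\end{definition}

Such a domain, of diameter at most $d_0$, has the following well-known properties,
with $C,c>0$ depending only on $n,r_0,M,d_0$.
\begin{enumerate}
\item[(L1)] We have $|\dO|\le C$. If $x_0\in\dO$ and $0<r\le r_0$, then
$|\Delta_r(x_0)|\ge cr^{n-1}$, and $B_r(x_0)$ contains a point of $\Omega$ and a
point outside $\Omega$ at which $\delta>cr$.
\item[(L2)] If $0<\rho\le\frac12$ and $x,y\in\Omega_\rho$, there are points
$x=y_0,y_1,\dots,y_J=y$ of $\Omega$ with $|y_{j+1}-y_j|\le\delta(y_j)/5$ and
$J\le C\log(1/\rho)$.
\item[(L3)] If $f\in H^1(\Omega)$ and $h>0$, then
$\|f\|_{\dO}^2+h^{-1}\|f\|_{\Omega\setminus\Omega_h}^2\le C\|f\|_\Omega\|f\|_{H^1}$.
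\item[(L4)] If $f\in H^1(\Omega)$ and $S\subset\dO$ is measurable, then
$|S|\,\|f\|_{H^1}^2\le C\big(\|\nabla f\|_\Omega^2+\|f\|_S^2\big)$.
\end{enumerate}
Property (L1) is read off the graph representation, and (L2) is the Harnack chain
condition, see \cite{JK}. The trace inequality (L3) follows by integrating
$\partial_{x_n}(\chi f^2)$ along vertical lines in each chart, $\chi$ being a
cutoff. For (L4), apply the Poincar\'e and trace inequalities to $f$ minus its mean.

\begin{definition}
We denote by $\mathcal H$ the space of those $v\in H^1(\Omega)$ for which there is a
function $\dn v\in L^2(\dO)$ such that
\begin{equation}\label{weak}
\int_\Omega\nabla v\cdot\nabla\phi=\int_{\dO}\phi\,\dn v
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Such functions are harmonic. A \emph{weak solution} of \eqref{P} is an element of
$\mathcal H$ which satisfies the boundary conditions almost everywhere.
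\end{definition}

\begin{definition}
For $\Lambda\ge1$, a \emph{$\Lambda$-weight} is a function
$\omega\in C^1(\overline\Omega)$ with $0<\omega\le1$ and
$|\nabla\omega|\le\Lambda\omega$ in $\overline\Omega$.
\end{definition}

\subsection{Assumptions and a-priori information}

\noindent\textbf{The domain.} $\Omega$ is a Lipschitz domain with constants $r_0,M$
and diameter at most $d_0$. The sets $\Gamma_A,\Gamma_I$ are disjoint and open in
$\dO$. As is implicit in \eqref{P}, they cover $\dO$ up to a set of surface measure
zero, which we disregard.

\medskip\noindent\textbf{The coefficient.} For all $x,y\in\Gamma_I$,
\begin{equation}\label{gamma}
0\le\gamma(x)\le\gamma_0,\qquad|\gamma(x)-\gamma(y)|\le\gamma_0|x-y|/r_0 .
\end{equation}

\noindent\textbf{The current.} The support of $g$ lies in $\Gamma_A^{\hat r}$, and
\begin{equation}\label{g}
\|g\|_{\Gamma_A}\le E,\qquad
\|g\|_{H^{-1/2}}:=\sup_{\|\phi\|_{H^1}\le1}\int_{\Gamma_A}g\phi\ \ge\ m>0 .
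\end{equation}
In \cite{S} the current is required to be H\"older continuous, which we do not need.
The number $m$ is not listed there, but $\|g\|_{H^{-1/2}}$ enters the constants
through the lower bound for $u$. This is unavoidable, since multiplying $g$ by a
small factor makes $u_1-u_2$ small for any $\gamma_1,\gamma_2$. Every
$g\not\equiv0$ satisfies the second condition in \eqref{g} for some $m$.

\medskip
The \emph{a-priori data} are $n,r_0,M,d_0,\gamma_0,E,m,\hat r$. The letters
$C,K\ge1$ and $c\in(0,\frac12]$ denote constants which depend only on these data and
may change at each occurrence. We set $r_1=\min\{\frac12,\frac{r_0}2,\hat r\}$. For
$r\le r_1$, a factor $C$ can be absorbed in $r^{-K}$ by increasing $K$. Since
$g\not\equiv0$, we can fix a point $P\in\Gamma_A^{\hat r}$. Then
$\Delta_{r_1}(P)\subset\Gamma_A$, and in particular $|\Gamma_A|\ge c$.

\subsection{The main result}

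\begin{theorem}\label{thm}
Let $\Omega$ and $g$ be as above, let $\gamma_1,\gamma_2$ satisfy \eqref{gamma}, and
let $u_1,u_2$ be corresponding weak solutions of \eqref{P}. If
\begin{equation}\label{err}
\|u_1-u_2\|_{L^2(\Gamma_A)}\le\eps
\end{equation}
with $0<\eps<1$, then
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\Gamma_I^{r_0})}\le C|\log\eps|^{-\vartheta},
\]
where $C,\vartheta>0$ depend only on the a-priori data.
\end{theorem}

\begin{remark}
Theorems 2.1 and 2.2 of \cite{S} bound the same norm by $\eta\circ\eta(\eps)$ and,
for smooth boundaries, by $\eta(\eps)$, where $\eta$ is increasing and concave on
$(0,\infty)$ and $\eta(\eps)\le C|\log\eps|^{-\vartheta}$ on $(0,1)$. To recover
this form, take $\eta(\eps)=C|\log\eps|^{-\vartheta}$ for
$\eps\le e^{-1-\vartheta}$ and continue it by its tangent line. For $C$ large we have
$\eta(e^{-1-\vartheta})\ge\gamma_0$ and $\eta(\eps)\ge\eps$. Hence
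$\|\gamma_1-\gamma_2\|_{L^\infty(\Gamma_I^{r_0})}\le\eta(\eps)\le\eta\circ\eta(\eps)$
whenever \eqref{err} holds with some $\eps>0$.
\end{remark}

\section{The direct problem}\label{direct}

The first lemma says that a harmonic function whose flux is not too large cannot be
concentrated in a thin boundary layer.

\begin{lemma}\label{layer}
Let $v\in\mathcal H$ and let $\omega$ be a $\Lambda$-weight. If
$\|\omega\dn v\|_{\dO}\le\Lambda\|\omega v\|_{H^1}$, then
\[
\|\omega v\|_{H^1}\le C\Lambda^2\|\omega v\|_{\Omega_h},
\qquad\text{where } h=c\Lambda^{-2}.
\]
\end{lemma}

\begin{proof}
Put $f=\omega v$. Then
$|\nabla f|^2=v^2|\nabla\omega|^2+\nabla v\cdot\nabla(\omega^2v)$. By \eqref{weak}
with $\phi=\omega^2v$ and by (L3),
\[
\|f\|_{H^1}^2\le2\Lambda^2\|f\|_\Omega^2+\|\omega\dn v\|_{\dO}\|f\|_{\dO}
\le2\Lambda^2\|f\|_\Omega^2+C\Lambda\|f\|_{H^1}^{3/2}\|f\|_\Omega^{1/2}.
\]
One of the last two terms is at least $\frac12\|f\|_{H^1}^2$, and in either case
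$\|f\|_{H^1}\le C\Lambda^2\|f\|_\Omega$. Now (L3) gives
$\|f\|_{\Omega\setminus\Omega_h}^2\le Ch\Lambda^2\|f\|_\Omega^2\le\frac12\|f\|_\Omega^2$
if $c$ is small. Thus $\|f\|_\Omega^2\le2\|f\|_{\Omega_h}^2$.
\end{proof}

\begin{lemma}\label{apriori}
Under the hypotheses of Theorem~\ref{thm}, suppose that $\gamma_1\ge t$ on
$\Delta_t(x_0)$, where $x_0\in\Gamma_I^{r_0}$ and $0<t\le r_1$. Then, for $i=1,2$,
\[
\|u_i\|_{\Omega_c}\ge c,\qquad\|u_i\|_{H^1}+\|\dn u_i\|_{\dO}\le Ct^{-n}.
\]
\end{lemma}

\begin{proof}
For every $\phi\in H^1(\Omega)$ we have
\begin{equation}\label{weakP}
\int_\Omega\nabla u_i\cdot\nabla\phi+\int_{\Gamma_I}\gamma_iu_i\phi
=\int_{\Gamma_A}g\phi .
\end{equation}
Hence $m\le C\|u_i\|_{H^1}$, and so
$\|\dn u_i\|_{\dO}\le E+\gamma_0\|u_i\|_{\dO}\le C\|u_i\|_{H^1}$.
Lemma~\ref{layer} with $\omega=1$ and $\Lambda=C$ now gives the lower bound.

It remains to bound $\|u_i\|_{H^1}$ from above. By (L4) with $S=\Delta_t(x_0)$ and
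by \eqref{weakP},
\[
t^n\|u_1\|_{H^1}^2\le C\Big(\|\nabla u_1\|_\Omega^2+\int_{\Gamma_I}\gamma_1u_1^2\Big)
=C\int_{\Gamma_A}gu_1\le C\|u_1\|_{H^1},
\]
so that $\|u_1\|_{H^1}\le Ct^{-n}$. Then $\|u_2\|_{\Gamma_A}\le Ct^{-n}$ by
\eqref{err}, and $\|\nabla u_2\|_\Omega^2\le E\|u_2\|_{\Gamma_A}$ by \eqref{weakP}.
We conclude by (L4) with $S=\Gamma_A$.
\end{proof}

\section{The inverse problem}\label{inverse}

In Subsection~\ref{construction} we prove Proposition~\ref{weight}, which concerns
general harmonic functions. In Subsection~\ref{stability} we apply it twice, to $u_1$
on $\Gamma_I$ and to $u_2-u_1$ on $\Gamma_A$.

\subsection{The construction of the weight}\label{construction}

\begin{lemma}\label{chain}
Let $0<r\le r_1$ and let $v$ be harmonic in $\Omega$, with $\|v\|_\Omega\le1/r$ and
$\|v\|_{\Omega_r}\ge e^{-1/r}$. Then, for every $x_0\in\dO$,
\[
\|v\|_{\Omega\cap B_{r/8}(x_0)}\ge\exp(-r^{-K}).
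\]
\end{lemma}

\begin{proof}
Put $f=rv$, so that $\|f\|_\Omega\le1$, and write $B(x)=B_{\delta(x)/4}(x)$ for
$x\in\Omega$. Expansion in spherical harmonics gives
$\|f\|_{B_s(x)}^2=\sum_ka_ks^{2k+n}$ for $s\le\delta(x)$, with $a_k\ge0$. If
$|x'-x|\le\delta(x)/5$, then $B(x')\subset B_{\delta(x)/2}(x)$, and the
Cauchy--Schwarz inequality for this series yields
\begin{equation}\label{three}
\|f\|_{B(x')}^2\le\|f\|_{B_{\delta(x)/2}(x)}^2
\le\|f\|_{B(x)}\|f\|_{B_{\delta(x)}(x)}\le\|f\|_{B(x)} .
\end{equation}
By hypothesis there is $y\in\Omega_r$ with $|f(y)|\ge cre^{-1/r}$. By the mean value
property, $\|f\|_{B(y)}\ge cr^{n/2}|f(y)|\ge e^{-C/r}$. By (L1) there is
$x\in\Omega_{cr}\cap B_{r/10}(x_0)$, and then $B(x)\subset\Omega\cap B_{r/8}(x_0)$.
Join $x$ to $y$ as in (L2), with $2^J\le r^{-K}$. Iterating \eqref{three} we get
\[
\|v\|_{B(x)}\ge\|f\|_{B(x)}\ge\|f\|_{B(y)}^{2^J}\ge\exp(-2^JC/r).\qedhere
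\]
\end{proof}

\begin{lemma}\label{carleman}
Let $z\in\R^n$ with $s=\dist(z,\Omega)\in(0,1]$, let $N\ge1$, and put
\[
\omega(x)=\big(s/|x-z|\big)^N,\qquad\Lambda=N/s .
\]
Then $\omega$ is a $\Lambda$-weight, and every $v\in\mathcal H$ satisfies
\begin{equation}\label{carl}
\|\omega v\|_{H^1}\le C\Lambda^{2n+4}\big(\|\omega v\|_{\dO}+\|\omega\dn v\|_{\dO}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. Take $z$ as the origin and let $R=d_0+2$. We begin with
the classical inequality
\begin{equation}\label{carl0}
2N\|\omega V\|_{B_R}\le R^2\|\omega\Delta V\|_{B_R}
\qquad\text{for }V\in C_c^\infty(B_R\setminus\{0\}).
\end{equation}
With $W=\omega V$ and $Z=x\cdot\nabla W+\frac{n-2}2W$ we have
\[
\omega\Delta V=\Delta W+N^2|x|^{-2}W+2N|x|^{-2}Z .
\]
Integration by parts shows that $\int Z\Delta W=0$, $\int|x|^{-2}ZW=0$ and
$\int ZW=-\int W^2$. The first two identities give
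$2N\int|x|^{-2}Z^2=\int Z\,\omega\Delta V$, whence
$2N\|Z\|_{B_R}\le R^2\|\omega\Delta V\|_{B_R}$. The third gives
$\|W\|_{B_R}\le\|Z\|_{B_R}$. This proves \eqref{carl0}.

We may assume that $\|\omega\dn v\|_{\dO}\le\|\omega v\|_{H^1}$, since otherwise
\eqref{carl} is trivial. Then Lemma~\ref{layer} applies, with
$h=c\Lambda^{-2}\le s/(2N)$. Let $\psi\in C_c^\infty(B_h)$ be radial, with
$\int\psi=1$ and $|\psi|+|\nabla\psi|\le Ch^{-n-1}$, and set
\[
V(x)=\int_\Omega\psi(y-x)v(y)\,dy .
\]
Then $V\in C_c^\infty(B_R\setminus\{0\})$, and $V=v$ in $\Omega_h$ by the mean value
property. By the divergence theorem and \eqref{weak},
\[
\Delta V(x)=\int_{\dO}\big(v(y)\,\nabla\psi(y-x)\cdot\nu(y)-\psi(y-x)\,\dn v(y)\big)\,d\sigma(y).
\]
Only points $y$ with $|x-y|\le h\le|y|/(2N)$ contribute, and for these
$\omega(x)\le(1-\frac1{2N})^{-N}\omega(y)\le2\omega(y)$. Therefore
\[
\sup|\omega\Delta V|\le Ch^{-n-1}\big(\|\omega v\|_{\dO}+\|\omega\dn v\|_{\dO}\big).
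\]
On the other hand, Lemma~\ref{layer} and \eqref{carl0} give
$\|\omega v\|_{H^1}\le C\Lambda^2\|\omega V\|_{B_R}\le C\Lambda^2\sup|\omega\Delta V|$,
and \eqref{carl} follows.
\end{proof}

\begin{proposition}\label{weight}
Let $0<r\le r_1$ and let $v\in\mathcal H$ satisfy
\begin{equation}\label{hyp}
\|v\|_{H^1}+\|\dn v\|_{\dO}\le1/r,\qquad\|v\|_{\Omega_r}\ge e^{-1/r}.
\end{equation}
Then for every $x_0\in\dO$ there is an $r^{-K}$-weight $\omega$ such that
\[
\exp(-r^{-K})\le\|\omega v\|_{H^1}
\le r^{-K}\big(\|\omega v\|_{\Delta_r(x_0)}+\|\omega\dn v\|_{\Delta_r(x_0)}\big).
\]
\end{proposition}

\begin{proof}
By (L1) there is $z\in B_{r/8}(x_0)$ with $s=\dist(z,\Omega)\ge cr$. Let $\omega$ be
as in Lemma~\ref{carleman}, with $N$ to be chosen, and let $\mu=(4s/r)^N\ge c^N$.
Then $\omega\ge\mu$ in $\Omega\cap B_{r/8}(x_0)$, and $\omega\le2^{-N}\mu$ outside
$B_r(x_0)$. If $K_1$ denotes the constant of Lemma~\ref{chain}, the two lemmas give
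\[
\mu\exp(-r^{-K_1})\le\|\omega v\|_{H^1}
\le C\Big(\frac Nr\Big)^{2n+4}
\Big(\|\omega v\|_{\Delta_r(x_0)}+\|\omega\dn v\|_{\Delta_r(x_0)}+\frac{2^{-N}\mu}r\Big),
\]
where $C$ and $K_1$ do not depend on $N$. Choose $N=r^{-K_2}$, with $K_2$ so large
that
\[
C(N/r)^{2n+4}\,2^{-N}r^{-1}\le\tfrac12\exp(-r^{-K_1})
\qquad\text{for all }0<r\le\tfrac12 .
\]
The term containing $2^{-N}$ is then at most $\frac12\|\omega v\|_{H^1}$ and can be
absorbed. Since $N/r\le N/s\le r^{-K}$ and $\mu\ge\exp(-r^{-K})$, the proof is
complete.
\end{proof}

\subsection{The stability estimate}\label{stability}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $x_0\in\Gamma_I^{r_0}$ be a point where $\gamma_1\ne\gamma_2$. Exchanging the
indices if necessary, we have $d=\gamma_1(x_0)-\gamma_2(x_0)\in(0,\gamma_0]$. Put
$t=cd$. By \eqref{gamma}, if $c$ is small then $t\le r_1$ and
\begin{equation}\label{sign}
\gamma_1\ge\gamma_1-\gamma_2\ge t\qquad\text{on }\Delta_{2t}(x_0)\subset\Gamma_I .
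\end{equation}
Let $u=u_1$ and $w=u_2-u_1$. We write $a\lesssim b$ for $a\le t^{-K}b$.

\medskip\noindent\emph{Step 1: a weight for $u$.}
By Lemma~\ref{apriori}, $u$ satisfies \eqref{hyp} with $r=t^K\le t$ if $K$ is large.
Since $|\dn u|\le\gamma_0|u|$ on $\Delta_t(x_0)$, Proposition~\ref{weight} provides a
$t^{-K}$-weight $\omega$ such that
\begin{equation}\label{step1}
\exp(-t^{-K})\le\|\omega u\|_{H^1}\lesssim\|\omega u\|_{\Delta_t(x_0)} .
\end{equation}

\noindent\emph{Step 2: from $u$ to $w$.}
Let $0\le\zeta\le1$ be a Lipschitz function equal to $1$ in $B_t(x_0)$ and to $0$
outside $B_{2t}(x_0)$, with $|\nabla\zeta|\le1/t$. We use \eqref{weak} for $w$ with
$\phi=\zeta\omega^2u$. By \eqref{sign} and \eqref{w},
\begin{align*}
t\|\omega u\|_{\Delta_t(x_0)}^2
&\le\int_{\Gamma_I}(\gamma_1-\gamma_2)u\phi
=\int_\Omega\nabla w\cdot\nabla\phi+\int_{\Gamma_I}\gamma_2w\phi\\
&=\int_\Omega\big(\nabla(\omega w)-w\nabla\omega\big)\cdot
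\big(\nabla(\zeta\omega u)+\zeta u\nabla\omega\big)
+\int_{\Gamma_I}\gamma_2\zeta\,(\omega w)(\omega u)\\
&\lesssim\|\omega w\|_{H^1}\|\omega u\|_{H^1},
\end{align*}
where the last line uses $|\nabla\omega|\lesssim\omega$ and (L3). Together with
\eqref{step1} this gives
\begin{equation}\label{step2}
\|\omega u\|_{H^1}\lesssim\|\omega w\|_{H^1}.
\end{equation}

\noindent\emph{Step 3: $w$ is not small in the interior.}
By \eqref{w}, (L3) and \eqref{step2},
\[
\|\omega\dn w\|_{\dO}\le\gamma_0\big(\|\omega u\|_{\dO}+\|\omega w\|_{\dO}\big)
\lesssim\|\omega w\|_{H^1}.
\]
So Lemma~\ref{layer} applies to $w$ with $\Lambda=t^{-K}$. As $\omega\le1$, it gives
$\|\omega w\|_{H^1}\lesssim\|w\|_{\Omega_h}$ for some $h\ge t^K$. By \eqref{step1} and
\eqref{step2},
\begin{equation}\label{step3}
\|w\|_{\Omega_h}\ge\exp(-t^{-K}).
\end{equation}

\noindent\emph{Step 4: $w$ is not small on $\Gamma_A$.}
By \eqref{step3} and Lemma~\ref{apriori}, $w$ satisfies \eqref{hyp} with $r=t^K$, for
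a new and larger $K$. We apply Proposition~\ref{weight} to $w$ at the point $P$. The
resulting weight is at most $1$, and $\dn w=0$ on $\Delta_r(P)\subset\Gamma_A$. Hence
\[
\exp(-t^{-K})\lesssim\|w\|_{\Delta_r(P)}\le\eps .
\]
It follows that $|\log\eps|\le t^{-K}$, that is, $d=t/c\le C|\log\eps|^{-1/K}$. Since
$C$ and $K$ do not depend on $x_0$, the theorem is proved.
\end{proof}

\begin{remark}
The Lipschitz continuity of the coefficients was used only to obtain \eqref{sign}.
The theorem therefore also holds for coefficients bounded in
$C^{0,\beta}(\Gamma_I)$, $0<\beta<1$, with constants depending also on $\beta$. It
suffices to take $t=(cd)^{1/\beta}$.
\end{remark}

\end{document}
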